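\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\silt}{silt}
\DeclareMathOperator{\ctilt}{ctilt}
\def\dctilt{d\text{-}\!\ctilt}
\def\D{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\Z{\mathbb{Z}}
\def\XX{\mathbb{X}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
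\newtheorem{Ex}[Thm]{Example}
\newtheorem{Pb}[Thm]{Problem}
\numberwithin{equation}{section}

\begin{document}
\title{The image of the silting-cluster tilting correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{18G80, 16E35, 16G10, 14F08}
\keywords{$d$-silting object, cluster tilting subcategory, cut, mutation, Yoneda algebra, rational surface}

\begin{abstract}
Hanihara and Iyama proved that, under two finiteness assumptions, the $\nu[-d]$-orbit of a $d$-silting object is a $d$-cluster tilting subcategory. They conjectured that, in the derived category of a smooth proper dg algebra, all $d$-cluster tilting subcategories arise in this way. We determine the image and the fibers of their map for every $d\ge2$.

First, we prove a converse of their theorem: every \emph{cut} of a $d$-cluster tilting subcategory of a proper triangulated category is a $d$-silting object, and both finiteness assumptions are necessary. It follows that the image is characterized by the absence of \emph{negative cycles}. Each non-empty fiber is a distributive lattice, which has at most $2^{n-1}$ orbits if the category is connected of rank $n$.

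Secondly, we disprove the conjecture for every $d\ge2$. We also show that infinitely many $d$-cluster tilting subcategories lie outside the image as soon as one simple object has a non-Frobenius Yoneda algebra. In the other direction, we prove the conjecture for $d\ge3$ and all rational surfaces with a smooth anticanonical curve. For a smooth projective complex toric surface, it holds for all $d\ge3$ if and only if the anticanonical divisor is nef.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Silting objects \cite{AI} and $d$-cluster tilting subcategories \cite{IYo} are two kinds of generators of triangulated categories which admit mutation. The former govern t-structures and derived equivalences (e.g.\ \cite{KY,IYa}), while the latter are the basic objects of higher dimensional Auslander-Reiten theory (e.g.\ \cite{Iy,IO,DI}). In a triangulated category $\T$ with a Serre functor $\nu$, one passes from the former to the latter by the orbit construction
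\[\U_d(P):=\add\{\nu_d^j(P)\mid j\in\Z\},\qquad \nu_d:=\nu\circ[-d].\]
Recall that a silting object $P$ is \emph{$d$-silting} if $\Hom_\T(\nu P,P[i])=0$ for all $i>d$. Consider the following hypothesis, whose terms are explained in Section \ref{prelim}.
\begin{itemize}
\item[(H)] $\T$ is $\nu_d$-finite, and has a silting object admitting an adjacent t-structure.
\end{itemize}
It holds, for instance, if $\T=\per A$ for a finite dimensional algebra $A$ with $\gldim A<d$. Our starting point is given by the results below.
\begin{itemize}
\item[(I)] \cite[Theorem 4.8]{HI} Under (H), the orbit construction gives a map
\begin{equation}\label{map}
\U_d\colon\silt^d\T\to\dctilt\T
\end{equation}
from basic $d$-silting objects to $d$-cluster tilting subcategories, called the \emph{silting-CT correspondence}. This extends results of \cite{Iy,DI} on tilting objects.
\item[(II)] \cite[Proposition 2.4]{BRT}, \cite[Section 6.2]{HI} The map \eqref{map} is surjective for the derived category of a finite dimensional hereditary algebra.
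\item[(III)] \cite{AO1}, \cite[Example 6.9]{DI} The restriction of \eqref{map} to tilting objects need not be surjective.
\end{itemize}
Hanihara and Iyama conjectured that \eqref{map} itself is surjective when $\T=\per A$ for a $\nu_d$-finite smooth proper dg algebra $A$ \cite[Conjecture 4.14]{HI}. Later, Tomonaga \cite{T} determined when a silting mutation of a $d$-silting object is again $d$-silting, and showed that \eqref{map} takes such a mutation to a cluster tilting mutation. For $d=2$, Pan \cite{P} studied the case where the restriction in (III) is surjective.

This paper has two aims: to turn (I) into a bijection, and to settle the conjecture. The results are explained in Sections \ref{intro1} and \ref{intro2} respectively. \emph{We assume $d\ge2$ throughout.} For $d=1$, the only cluster tilting subcategory is $\T$ itself.

\subsection{Cuts and $d$-silting objects}\label{intro1}
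The following notion is a derived version of the cuts and slices of \cite{IO,HeI,AO1}.

\begin{Def}\label{cut}
A \emph{cut} of $\V\in\dctilt\T$ is an object $P$ such that $\V=\U_d(P)$ and
\[\Hom_\T(P,\nu_d^j(P)[i])=0\quad\text{for all }j\ge1\text{ and }i\le0.\]
\end{Def}

The definition does not require $P$ to generate $\T$. Our first main result says that it does, provided that $\T$ is \emph{proper}, that is, $\bigoplus_{i}\Hom_\T(X,Y[i])$ is finite dimensional for all $X,Y\in\T$. Properness is necessary for $\T$ to have any silting object. No enhancement of $\T$ is needed.

\begin{Thm}[=Theorem \ref{recognition}, CT-silting correspondence]
Let $\T$ be proper. For $P\in\T$, the following are equivalent.
\begin{enumerate}
\item[(a)] $P$ is $d$-silting and $\T$ satisfies {\rm(H)}.
\item[(b)] $P$ is $d$-silting and $\U_d(P)$ is $d$-cluster tilting.
\item[(c)] $P$ is a cut of a $d$-cluster tilting subcategory.
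\end{enumerate}
\end{Thm}

The implication (a)$\Rightarrow$(b) is (I), and (b)$\Rightarrow$(a) shows that its hypotheses cannot be weakened. Under (H), we obtain a bijection between basic $d$-silting objects and $d$-cluster tilting subcategories equipped with a basic cut. The closest earlier statements concern tilting objects: they are the descriptions of slices in \cite{IO} for $d$-representation-finite algebras and in \cite[Section 5]{AO1} for $d=2$, and the recognition theorem of \cite{AO1} for algebraic triangulated categories and $d=2$.

To describe the image, we write $V\rightsquigarrow V'$ for indecomposable objects $V,V'\in\V$ if $\Hom_\T(V,V'[i])\neq0$ for some $i\le0$. A \emph{path} is a sequence of such arrows, and a \emph{negative cycle} is a path from some $V$ to $\nu_d^j(V)$ with $j\ge1$.

\begin{Thm}[$\subset$Theorem \ref{image}]
Assume {\rm(H)}, and that $\T$ has a basic $d$-silting object with $n$ indecomposable summands.
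\begin{enumerate}
\item A $d$-cluster tilting subcategory lies in the image of \eqref{map} if and only if it has no negative cycles.
\item Each non-empty fiber of \eqref{map} is a distributive lattice under the silting order.
\item If $\T$ is connected, then each fiber consists of at most $2^{n-1}$ $\nu_d$-orbits.
\end{enumerate}
\end{Thm}

The bound in (3) is attained for all $n$ and $d$, see Example \ref{tree}.

\subsection{Surjectivity of the silting-CT correspondence}\label{intro2}
Negative cycles do occur, and the conjecture fails in every dimension.

\begin{Thm}[=Theorem \ref{nakayama}]
For each $d\ge2$, there is a $\nu_d$-finite Nakayama algebra $A$ of global dimension $d$ such that $\silt^d(\per A)\to\dctilt(\per A)$ is not surjective.
\end{Thm}

Our second main result gives a general obstruction to surjectivity, which can be tested on a single simple object.

\begin{Thm}[$\subset$Theorem \ref{frobenius}]\label{frobenius intro}
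Assume {\rm(H)}, and let $S$ be a simple object in the heart of a $d$-silting object. If the Yoneda algebra $\bigoplus_i\Hom_\T(S,S[i])$ is not Frobenius, then infinitely many $d$-cluster tilting subcategories lie outside the image of \eqref{map}.
\end{Thm}

For instance, one $7$-dimensional algebra with two simple modules is a counter-example for all $d\ge3$ at once (Example \ref{two}). On the positive side, we prove the conjecture for a class of algebras which are not derived equivalent to hereditary ones.

\begin{Thm}[$\subset$Theorem \ref{surface}, Corollary \ref{toric}]
Let $\XX$ be a smooth projective rational surface over an algebraically closed field of characteristic zero, and $\T=\D^b(\coh\XX)$.
\begin{enumerate}
\item If $|{-K_\XX}|$ contains a smooth connected curve, then \eqref{map} is surjective for all $d\ge3$.
\item If $\XX$ is toric, then \eqref{map} is surjective for all $d\ge3$ if and only if $-K_\XX$ is nef.
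\end{enumerate}
\end{Thm}

All the subcategories outside the image that we construct are obtained by mutation from subcategories inside it. They therefore say nothing against the separate conjecture of \cite{HI} on the liftability of Calabi-Yau dg algebras. We also leave the following open.

\begin{Pb}
Classify the pairs $(A,d)$ for which $\silt^d(\per A)\to\dctilt(\per A)$ is surjective.
\end{Pb}

\subsection*{Conventions}
We fix a field $k$ and put $D=\Hom_k(-,k)$. Modules are right modules, and the composite of arrows $a\colon i\to j$ and $b\colon j\to l$ is written $ba$.

The letter $\T$ always denotes a $k$-linear Hom-finite Krull-Schmidt triangulated category with a Serre functor $\nu$. It is \emph{connected} if it is not a product of two non-zero triangulated categories. We write $\Hom=\Hom_\T$ and $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$. We put $G:=\nu_d^{-1}$, so that Serre duality reads
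\begin{equation}\label{serre}
\Hom(X,Y[i])\simeq D\Hom(GY,X[d-i]).
\end{equation}
We denote by $\X*\Y$ the subcategory of objects $Z$ fitting into a triangle $X\to Z\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y$.

\section{Preliminaries on silting and cluster tilting subcategories}\label{prelim}

\subsection{Silting objects}
An object $P\in\T$ is \emph{silting} if $\Hom(P,P[>\!0])=0$ and $\thick P=\T$. In this case we have
\[\T^P_{\le0}:=\{Z\in\T\mid\Hom(P,Z[>\!0])=0\}=\bigcup_{\ell\ge0}\add P*\add P[1]*\cdots*\add P[\ell],\]
and silting objects are ordered by $P\ge P'\Leftrightarrow P'\in\T^P_{\le0}$, see \cite{AI}. Moreover $\Hom(X,Y[i])=0$ for $i\gg0$, so $\T$ is proper by Serre duality. The silting object $P$ is $d$-silting if and only if $G\T^P_{\le0}\subset\T^P_{\le0}$ \cite[4.1]{HI}.

We say that $P$ \emph{admits an adjacent t-structure} if $\T^P_{\le0}$ is the aisle of a t-structure. If one silting object does, then all of them do. This t-structure is bounded, its heart is $\cH_P=\{Z\mid\Hom(P,Z[i])=0\text{ for }i\ne0\}$, and $\Hom(P,-)$ gives an equivalence $\cH_P\simeq\md\End(P)$, see \cite[Section 4]{IYa}. We need the following standard form of minimal projective resolutions.

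\begin{Lem}\label{minimal}
Let $P$ be a silting object admitting an adjacent t-structure, and $Z\in\T$. There are objects $P_i\in\add P$, which vanish outside some interval $r\le i\le s$, such that $Z\in P_r[r]*\cdots*P_s[s]$ and $\Hom(Z,L[i])\simeq\Hom(P_i,L)$ for all $i\in\Z$ and all simple objects $L\in\cH_P$.
\end{Lem}

\begin{proof}
We may assume $Z\in\T^P_{\le0}$. Extend a minimal right $(\add P)$-approximation to a triangle $Z'\to P_0\to Z\to Z'[1]$. Then $Z'\in\T^P_{\le0}$, and $H^0P_0\to H^0Z$ is a projective cover in $\cH_P$. Hence $\Hom(Z,L)\simeq\Hom(P_0,L)$ and $\Hom(Z',L[i])\simeq\Hom(Z,L[i+1])$ for $i\ge0$. Repeat this for $Z'$. The process stops since $\T$ is proper and every non-zero object has a non-zero morphism to a shift of a simple object.
\end{proof}

\subsection{Cluster tilting subcategories}
A subcategory $\V\subset\T$ is \emph{$d$-cluster tilting} if it is functorially finite and
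\[\V=\{Z\mid\Hom(\V,Z[i])=0\text{ for }0<i<d\}=\{Z\mid\Hom(Z,\V[i])=0\text{ for }0<i<d\}.\]
Then $G\V=\V$ by \eqref{serre}, and $\T=\V*\V[1]*\cdots*\V[d-1]$ by \cite[Theorem 3.1]{IYo}. We use two elementary rules for additive subcategories $\X$ and $\Y$ closed under summands. If $\Hom(\Y,\X[1])=0$, then $\X*\Y\subset\Y*\X$. If $\Hom(\X,\Y)=0$, then $\X*\Y$ is closed under summands \cite[Proposition 2.1]{IYo}.

The category $\T$ is \emph{$\nu_d$-finite} if, for all $X,Y\in\T$, we have $\Hom(X,G^jY[\ge\!0])=0$ for $j\gg0$. By \eqref{serre}, this implies
\begin{equation}\label{below}
\Hom(X,G^jY[\le\!0])=0\quad\text{for }j\ll0.
\end{equation}
In particular, $G$ acts freely on the isomorphism classes of indecomposable objects, and $\add\{G^jY\mid j\in J\}$ is functorially finite for any $Y\in\T$ and $J\subset\Z$.

\begin{Thm}[{\cite[Theorems 4.8, 2.8]{HI}}]\label{HI}
Assume {\rm(H)}, and let $P$ be a $d$-silting object. Then $\U_d(P)$ is $d$-cluster tilting, and every $d$-cluster tilting subcategory of $\T$ has only finitely many $\nu_d$-orbits of indecomposable objects.
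\end{Thm}

Assume (H), and let $P=X\oplus Q$ be a basic $d$-silting object with $X$ indecomposable. Put $\W:=\U_d(Q)$. Starting from $X_0:=X$, take triangles
\begin{equation}\label{exchange}
X_l\to W_l\to X_{l+1}\to X_l[1]\qquad(l\ge0)
\end{equation}
whose first morphisms are minimal left $\W$-approximations. The mutation theory of Iyama and Yoshino gives the following.

\begin{Prop}[{\cite[Proposition 2.6, Theorem 5.1]{IYo}}]\label{mutation}
Each $X_l$ is indecomposable and does not belong to $\W$, and $\V_l:=\U_d(X_l\oplus Q)$ is $d$-cluster tilting. Moreover, $\V_l$ is recovered from $\V_{l+1}$ by the opposite mutation with respect to $\W$.
\end{Prop}

\section{Correspondence between $d$-silting objects and cuts}

\subsection{CT-silting correspondence via t-structures}
In this subsection we prove the converse of the silting-CT correspondence.

\begin{Thm}[CT-silting correspondence]\label{recognition}
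Let $\T$ be proper. For $P\in\T$, the following are equivalent.
\begin{enumerate}
\item[(a)] $P$ is $d$-silting and $\T$ satisfies {\rm(H)}.
\item[(b)] $P$ is $d$-silting and $\U_d(P)$ is $d$-cluster tilting.
\item[(c)] $P$ is a cut of a $d$-cluster tilting subcategory.
\end{enumerate}
\end{Thm}

The main point is (c)$\Rightarrow$(a), for which we need three lemmas. Let $P$ be a cut of $\V\in\dctilt\T$. Then
\begin{align}
\Hom(G^aP,G^bP[i])&=0\quad\text{if }a>b\text{ and }i\le d-1,\label{V1}\\
\Hom(G^aP,G^bP[i])&=0\quad\text{if }a\le b\text{ and }i\ge1.\label{V2}
\end{align}
Indeed, \eqref{V1} combines Definition \ref{cut} with the rigidity of $\V$, and it is equivalent to \eqref{V2} by \eqref{serre}. By \eqref{V1}, each indecomposable object of $\V$ lies in $\add G^jP$ for a unique $j$, which we call its \emph{level}. We write $\V_{\ge j}$, $\V_{\le j}$ and $\V_{<j}$ for the additive subcategories given by the corresponding levels, and put
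\[\X:=\V_{\ge0}*\V_{\ge0}[1]*\cdots*\V_{\ge0}[d-1],\qquad\Y:=\V_{<0}*\V_{<0}[1]*\cdots*\V_{<0}[d-1].\]
By \eqref{V1} and \eqref{V2}, we have
\begin{equation}\label{XY}
\Hom(\X[\ge\!0],\Y)=0\quad\text{and}\quad\Hom(\V_{\le0},\X[>\!0])=0.
\end{equation}

\begin{Lem}\label{tstr}
We have $\T=\X*\Y$, and $\X$ is the aisle of a t-structure with $\X^\perp=\Y$.
\end{Lem}

\begin{proof}
In $\T=\V*\cdots*\V[d-1]$, use the inclusions $\V[i]\subset\V_{\ge0}[i]*\V_{<0}[i]$. For $i<j$, we have $\Hom(\V_{\ge0}[j],\V_{<0}[i+1])=0$ by \eqref{V1}, so $\V_{<0}[i]*\V_{\ge0}[j]\subset\V_{\ge0}[j]*\V_{<0}[i]$. Moving the factors $\V_{\ge0}[j]$ to the left, we obtain $\T=\X*\Y$. Both $\X$ and $\Y$ are closed under summands by the rigidity of $\V$. Thus \eqref{XY} gives $\X={}^\perp\Y$, $\Y=\X^\perp$ and $\X[1]\subset\X$.
\end{proof}

\begin{Lem}\label{finite}
The subcategory $\V_{\le0}$ is contravariantly finite in $\T$.
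\end{Lem}

\begin{proof}
Since $\V$ is contravariantly finite and approximations can be composed, it suffices to find a right $\V_{<j}$-approximation of each $U_0\in\add G^jP$.

The category $\T$ has Auslander-Reiten triangles \cite{RV}. Take the direct sum $E\to U_0$ of the sink maps of the indecomposable summands of $U_0$, and compose it with a right $\V$-approximation of $E$. Summands of level greater than $j$ map to zero in $U_0$ by \eqref{V1}. Discarding them, we obtain a radical morphism $U_1\oplus U'_1\to U_0$ with $U_1\in\add G^jP$ and $U'_1\in\V_{<j}$, through which every morphism from $\V_{<j}$ factors. Repeat this for $U_1$, and so on. The composite $U_N\to\cdots\to U_0$ vanishes for $N\gg0$, since the radical of $\End(P)$ is nilpotent. Then $U'_1\oplus\cdots\oplus U'_N\to U_0$ is a right $\V_{<j}$-approximation.
\end{proof}

The next lemma is the key step. The splitting in its proof is modeled on \cite[Lemma 4.6]{HI}.

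\begin{Lem}\label{enough}
We have $\X=(\add P)*\X[1]$.
\end{Lem}

\begin{proof}
The inclusion `$\supset$' follows from Lemma \ref{tstr}. For $Z\in\X$, take a triangle
\[C\xrightarrow{h}V\xrightarrow{f}Z\to C[1]\]
where $f$ is a minimal right $\V_{\le0}$-approximation. By \eqref{XY} and the rigidity of $\V$, we have $\Hom(\V_{\le0},C[i])=0$ for $0<i<d$. By \eqref{serre}, this means
\begin{equation}\label{C}
\Hom(C,\V_{<0}[i])=0\quad\text{for }0<i<d.
\end{equation}
Take a triangle $X\to C\xrightarrow{p}Y\to X[1]$ with $X\in\X$ and $Y\in\Y$. We claim $Y=0$.

There is a triangle $U\to Y\to Y'\to U[1]$ with $U\in\V_{<0}$ and $Y'\in\V_{<0}[1]*\cdots*\V_{<0}[d-1]$. We have $\Hom(C,Y')=0$ by \eqref{C} and $\Hom(X[1],Y')=0$ by \eqref{XY}. Hence $\Hom(Y,Y')=0$, and $Y$ is a summand of $U$. Thus $Y\in\V_{<0}$. Now \eqref{XY} gives $\Hom(Y,X[1])=0$, so $p$ has a section $s$. Since $d\ge2$, we have $Y[1]\in\Y$ and $\Hom(Z[-1],Y)=0$, so $p$ factors through $h$. Therefore $hs\colon Y\to V$ is a split monomorphism with $fhs=0$. The minimality of $f$ forces $Y=0$.

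Thus $C\in\X$, and so $V\in\X$. Since $\V_{<0}\subset\Y$, the object $V$ has no summands of negative level. Hence $V\in\add P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recognition}]
(a)$\Rightarrow$(b) This is Theorem \ref{HI}.

(b)$\Rightarrow$(c) A $d$-silting object satisfies \eqref{V2}, and hence \eqref{V1}.

(c)$\Rightarrow$(a) Fix $j\ge0$. We have $\Hom(G^jP,\V_{\ge j}[>\!0])=0$ by \eqref{V2}. Applying properness to the finitely many levels $0,\ldots,j-1$, we obtain $\Hom(G^jP,\X[m])=0$ for $m\gg0$. On the other hand, Lemma \ref{enough} gives
\[G^jP\in(\add P*\cdots*\add P[m-1])*\X[m].\]
It follows that $G^jP\in\thick P$. The opposite category $\T^{\rm op}$ has suspension $[-1]$ and Serre functor $\nu^{-1}$, and $P$ is a cut of $\V^{\rm op}$. The same argument in $\T^{\rm op}$ gives $G^{-j}P\in\thick P$. Hence $\thick P=\thick\V=\T$, and $P$ is $d$-silting by \eqref{V2}.

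We have $\X\subset\T^P_{\le0}$ by \eqref{XY}. The reverse inclusion holds since $\X$ is an aisle containing $P$. Thus $P$ admits an adjacent t-structure. Finally, $P[-1]\in\V*\cdots*\V[d-1]$ belongs to $G^{-j}\X$ for some $j\ge1$. Then $G^j\T^P_{\le0}\subset\T^P_{\le0}[1]$. Together with $G\T^P_{\le0}\subset\T^P_{\le0}$, this shows that $\T$ is $\nu_d$-finite.
\end{proof}

\subsection{The image and the fibers}
Theorem \ref{recognition} reduces the study of \eqref{map} to a system of linear inequalities. Assume (H), and let $\V\in\dctilt\T$ have finitely many $\nu_d$-orbits of indecomposable objects, represented by $V_1,\ldots,V_n$. This finiteness is necessary for $\V$ to lie in the image, and it is automatic if $\silt^d\T\ne\emptyset$ by Theorem \ref{HI}. Using \eqref{below}, define
\begin{align*}
w_{ab}&:=\inf\{j\in\Z\mid V_a\rightsquigarrow G^jV_b\}\in\Z\cup\{\infty\},\\
\Omega(\V)&:=\{x\in\Z^n\mid x_b-x_a\le w_{ab}\text{ for all }a,b\}.
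\end{align*}
We order $\Z^n$ componentwise, and put $P_x:=\bigoplus_aG^{x_a}V_a$ for $x\in\Z^n$.

\begin{Thm}\label{image}
In the above setting, the following hold.
\begin{enumerate}
\item $\V$ lies in the image of \eqref{map} if and only if it has no negative cycles.
\item The assignment $x\mapsto P_x$ is an anti-isomorphism of posets from $\Omega(\V)$ to the fiber of \eqref{map} over $\V$. In particular, this fiber is a distributive lattice if it is non-empty.
\item If $\T$ is connected, then the fiber consists of at most $2^{n-1}$ $\nu_d$-orbits.
\end{enumerate}
\end{Thm}

\begin{proof}
(2) By Theorem \ref{recognition}, the fiber is the set of basic cuts of $\V$. By the uniqueness of levels, each of them has the form $P_x$. The object $P_x$ is a cut if and only if there are no arrows $V_a\rightsquigarrow G^jV_b$ with $j<x_b-x_a$, that is, $x\in\Omega(\V)$. For a cut $P$, we have $\T^P_{\le0}\cap\V=\X\cap\V=\V_{\ge0}$. Thus $P_x\ge P_y$ if and only if $x\le y$. Finally, $\Omega(\V)$ is closed under componentwise maxima and minima.

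(1) Levels do not decrease along paths by \eqref{V1}, so a subcategory with a cut has no negative cycles. Conversely, assume that $\V$ has no negative cycles. Consider the graph on $\{1,\ldots,n\}$ with an edge $a\to b$ of weight $w_{ab}$ whenever $w_{ab}<\infty$. Every closed walk has non-negative weight. Hence the minimum $x_b$ of the weights of all walks ending at $b$, including the trivial one, exists. Since $x_b\le x_a+w_{ab}$, we have $x\in\Omega(\V)$.

(3) It suffices to show that, if $x,y\in\Omega(\V)$ and $y-x$ is constant modulo $2$, then $y-x$ is constant. Adding a constant to $y$, we may assume that the entries of $y-x$ are even and have minimum $0$. Suppose that $I:=\{a\mid y_a>x_a\}$ is non-empty. Write $P_x=P'\oplus P''$, where $P'$ is the sum of the summands indexed by $I$. For $t=0,1,2$, the vector $\min(y,x+(t,\ldots,t))$ lies in $\Omega(\V)$, and the corresponding $d$-silting object is $G^tP'\oplus P''$.

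Let $t\in\{0,1\}$. Then $\Hom(P'',G^tP'[i])$ vanishes for $i>0$ by \eqref{V2} for the cut $P'\oplus P''$, and for $i\le0$ by \eqref{V1} for the cut $G^2P'\oplus P''$. Since $G^tP'\oplus P''$ generates $\T$, we obtain
\[\thick G^tP'=\{Z\in\T\mid\Hom^*(P'',Z)=0\}\qquad(t=0,1).\]
Thus $\thick P'$ is stable under $\nu^{\pm1}$, and Serre duality gives $\Hom^*(P',P'')=0$. Hence $\T=\thick P'\times\thick P''$, a contradiction.
\end{proof}

\begin{Ex}\label{tree}
Let $A$ be the path algebra of a quiver whose underlying graph is a tree with $n$ vertices. Let $\V=\U_d(A)$, and let $V_1,\ldots,V_n$ be the indecomposable projective modules. Their Auslander-Reiten component in $\per A$ has $2^{n-1}$ sections up to $\tau$, one for each orientation of the tree. If $\bigoplus_a\tau^{-x_a}V_a$ is a section, then $\Hom(V_a,\tau^{-j}V_b[\le\!0])=0$ for $j<x_b-x_a$. Also $\Hom(V_a,\tau^{-j}V_b[>\!0])=0$ for $j\ge0$. Since $G=\tau^{-1}[d-1]$, we get $\Hom^*(V_a,G^jV_b)=0$ for $0\le j<x_b-x_a$. As $w_{ab}\ge0$, this gives $x\in\Omega(\V)$. Thus the bound in Theorem \ref{image}(3) is attained.
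\end{Ex}

\section{Mutation and Yoneda algebras}

In this section we assume (H), and fix a basic $d$-silting object $P=X\oplus Q$ with $X$ indecomposable. Let $S\in\cH_P$ be the simple object with $\Hom(X,S)\ne0$, and let $\V_l$ $(l\ge0)$ be the iterated mutations of $\V_0=\U_d(P)$ given in Proposition \ref{mutation}. A finite dimensional algebra $R$ is \emph{Frobenius} if $R\simeq DR$ as right $R$-modules.

\begin{Thm}\label{frobenius}
Assume that $\Hom^*(S,S)$ is not a Frobenius algebra. Then the subcategories $\V_l$ are pairwise distinct, and only finitely many of them lie in the image of \eqref{map}.
\end{Thm}

The proof compares cluster tilting mutation with silting mutation. Let $Q=\bigoplus_bQ_b$ be a decomposition into indecomposable objects. The first lemma shows that a cut of $\V_l$ restricts the middle terms of the triangles \eqref{exchange}.

\begin{Lem}\label{separate}
Assume that $\V_l$ has a cut, and let $0\le i<l\le i'$. If $G^jQ_b\in\add W_i$ and $G^{j'}Q_b\in\add W_{i'}$, then $j\le j'$.
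\end{Lem}

\begin{proof}
Let $W$ be an indecomposable summand of $W_i$. The morphism $W\to X_{i+1}$ is non-zero, since otherwise $W$ would be a summand of $X_i$. We have
\[X_{i+1}\in X_l[i+1-l]*W_{l-1}[i+2-l]*\cdots*W_{i+1}.\]
So there is an arrow from $W$ to $X_l$, or to a summand of some $W_h$ with $i<h<l$. By descending induction on $i$, there is a path from $W$ to $X_l$ in $\V_l$.

Similarly, let $W'$ be an indecomposable summand of $W_{i'}$. The morphism $X_{i'}\to W'$ is non-zero by minimality, and $X_{i'}\in W_{i'-1}*\cdots*W_l[i'-1-l]*X_l[i'-l]$. By induction on $i'$, there is a path from $X_l$ to $W'$ in $\V_l$. Thus we have a path from $G^jQ_b$ to $G^{j'}Q_b$, and levels do not decrease along it.
\end{proof}

For $t\in\{0,1,\infty\}$, let $\W^t:=\add\{G^jQ\mid j\le t\}$. Starting from $X^t_0:=X$, take triangles
\[X^t_l\to W^t_l\to X^t_{l+1}\to X^t_l[1]\]
whose first morphisms are minimal left $\W^t$-approximations. Then
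\begin{equation}\label{filt}
X^t_l\in W^t_{l-1}*W^t_{l-2}[1]*\cdots*W^t_0[l-1]*X[l].
\end{equation}
For $t=\infty$, these are the triangles \eqref{exchange}. For $t=0$, we have $W^0_l\in\add Q$ by induction, since $\Hom(\T^P_{\le0},G^jQ)=0$ for $j<0$. Thus
\[P^l:=X^0_l\oplus Q\]
is the $l$-fold irreducible left mutation of $P$. It is a basic silting object with $P\ge P^l$ \cite[Section 2.4]{AI}, but it need not be $d$-silting.

\begin{Lem}\label{compare}
Let $s<t$. There are decompositions $W^t_l\simeq W^s_l\oplus R_l$ with $R_l\in\add\{G^jQ\mid s<j\le t\}$, and triangles
\[N_l\to X^t_l\xrightarrow{\phi}X^s_l\to N_l[1]\quad\text{with}\quad N_l\in R_{l-1}*R_{l-2}[1]*\cdots*R_0[l-1].\]
\end{Lem}

\begin{proof}
We use induction on $l$, starting with $N_0=0$. By \eqref{V1}, we have $\Hom(N_l[\ge\!0],\W^s)=0$, so $\phi$ induces an isomorphism $\Hom(X^s_l,-)\simeq\Hom(X^t_l,-)$ on $\W^s$. Write the minimal left $\W^t$-approximation as $(u,v)\colon X^t_l\to W\oplus R_l$, with $W\in\W^s$ and $R_l$ as in the statement. Since $\Hom(R_l,\W^s)=0$, the morphism $u$ is a minimal left $\W^s$-approximation. Hence $u=u'\phi$ for a minimal left $\W^s$-approximation $u'\colon X^s_l\to W$, and $W\simeq W^s_l$. Apply the $3\times3$ lemma to the commutative square formed by $(u,v)$, $u'$, $\phi$ and the projection $W\oplus R_l\to W$. We obtain the required triangle for $l+1$, together with a triangle $N_l\to R_l\to N_{l+1}\to N_l[1]$.
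\end{proof}

Let $\cS:=\{M\in\T\mid\Hom^*(Q,M)=0\}$. It consists of the objects whose cohomologies in $\cH_P$ have only $S$ as a composition factor. The last lemma is a version of the familiar passage from the Gorenstein property to Poincar\'e duality, compare \cite{FHT}.

\begin{Lem}\label{duality}
Assume that there is a triangle $Z\to S\to R\to Z[1]$ with $R\in\thick Q$ and $\Hom^*(Z,Q)=0$. Then $\Hom^*(S,S)$ is Frobenius.
\end{Lem}

\begin{proof}
The object $Y:=\nu Z$ lies in $\cS$, and we have isomorphisms
\begin{equation}\label{represent}
\Hom(M,Y)\simeq D\Hom(Z,M)\simeq D\Hom(S,M)
\end{equation}
which are functorial in $M\in\cS$. Using them twice, we get $\Hom(Y,Y[i])\simeq\Hom(S,S[i])$ for all $i$. In particular $Y\ne0$. Let $a\le b$ be the least and the greatest degrees in which $Y$ has non-zero cohomology. A composite $H^bY\twoheadrightarrow S\hookrightarrow H^aY$ gives a non-zero morphism $Y\to Y[a-b]$. Hence $a=b$ and $Y\simeq H[-a]$ with $H\in\cH_P$.

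Composition with $H\twoheadrightarrow S$ and $S\hookrightarrow H$ gives an injection $\End(S)\to\End(H)$. It is bijective since the dimensions agree. Thus $1_H$ factors through $S$, and $H\simeq S$. Now \eqref{represent} for the shifts of $S$ gives an isomorphism $\Hom^*(S,S)\simeq D\Hom^*(S,S)$ of right modules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frobenius}]
If $\V_l=\V_{l'}$ for some $l\ne l'$, then the sequence $(\V_l)$ is periodic by Proposition \ref{mutation}, and $\V_0$ occurs infinitely often. Thus it suffices to assume that $\V_l$ has a cut for infinitely many indices $l$, and to construct a triangle as in Lemma \ref{duality}.

Let $I$ be the set of $b$ such that $Q_b\in\add W^0_l$ for infinitely many $l$. Let $J$ be its complement and $Q_J:=\bigoplus_{b\in J}Q_b$. By Lemma \ref{compare}, both $W^0_l$ and $W^1_l$ are summands of $W_l$. So Lemma \ref{separate} shows that, for $b\in I$, the object $GQ_b$ is not a summand of any $W^1_l$. Hence Lemma \ref{compare} for $(s,t)=(0,1)$ gives triangles
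\begin{equation}\label{N}
N_m\to X^1_m\to X^0_m\to N_m[1]\quad\text{with}\quad N_m\in\thick GQ_J.
\end{equation}

\emph{Step 1.} We describe the simple objects of $\cH_{P^m}$. By \eqref{filt}, $\Hom(X^0_m,S[m+i])\simeq\Hom(X,S[i])$ for all $i$. So $S[m]$ lies in $\cH_{P^m}$, and all its composition factors are isomorphic to the simple object corresponding to $X^0_m$. Since its endomorphism algebra is a division algebra, $S[m]$ is this simple object.

Let $S^m_b\in\cH_{P^m}$ be the simple object corresponding to $Q_b$. If $Q_b\notin\add W^0_m$, then $\Hom^*(X^0_{m+1},S^m_b)=0$ and hence $S^{m+1}_b\simeq S^m_b$. Thus, for $b\in J$, the object $S^m_b$ is independent of $m\gg0$. By properness, there is $c\ge0$ such that
\begin{equation}\label{J}
\Hom(S,S^m_b[i])=0\quad\text{for all }b\in J,\ m\ge0\text{ and }|i|>c.
\end{equation}

\emph{Step 2.} Let $L=S[m]$, or $L=S^m_b$ with $b\in I$. We claim
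\begin{equation}\label{I}
\Hom(S,L[i])=0\quad\text{for all }i>d-m.
\end{equation}
By \eqref{serre}, this space is dual to $\Hom(GL,S[d-i])$. For $L=S[m]$, it vanishes since $GS\in\T^P_{\le0}$. For $L=S^m_b$, it suffices to prove $GL\in\T^{P^m}_{\le0}$, because $S[m]\in\cH_{P^m}$.

We have $L\in\T^{P^m}_{\le0}\subset\T^P_{\le0}$, so $GL\in\T^P_{\le0}$ and $\Hom(Q,GL[>\!0])=0$. It remains to show $\Hom(X^0_m,GL[>\!0])=0$. By \eqref{V2}, we have $\Hom(X,GP[>\!0])=0=\Hom(\W^1,GP[>\!0])$. Using the approximation property inductively for the first equality, and \eqref{filt} for the second, we obtain
\[\Hom(X^1_m,GQ[>\!0])=0\quad\text{and}\quad\Hom(X^1_m,GX[>\!m])=0.\]
By \eqref{filt} for $t=0$, these give $\Hom(X^1_m,GP^m[>\!0])=0$, and hence $\Hom(X^1_m,GL[>\!0])=0$. Since $b\notin J$, we also have $\Hom^*(GQ_J,GL)=0$. The claim now follows from \eqref{N}.

\emph{Step 3.} Let $m>c+d$, and apply Lemma \ref{minimal} to the object $S$ and the silting object $P^m$. By \eqref{I}, the terms $P_i$ with $i>d-m$ lie in $\add Q_J$. By \eqref{J}, these terms vanish unless $|i|\le c$. Thus there is a triangle $Z\to S\to R\to Z[1]$ with
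\[Z\in\add P^m[r]*\cdots*\add P^m[d-m]\quad\text{and}\quad R\in\add Q[-c]*\cdots*\add Q[c]\]
for some $r$. The first condition gives $\Hom(Z,Q[i])=0$ for $i>d-m$. Since $\T$ is proper and $c$ does not depend on $m$, we can take $m$ so large that $\Hom(S,Q[i])=0=\Hom(R,Q[i+1])$ for all $i\le d-m$. Then $\Hom^*(Z,Q)=0$, as required.
\end{proof}

\section{Examples of non-surjective silting-CT correspondences}

For a finite dimensional algebra given by a quiver with relations, we denote by $P_i$, $I_i=\nu P_i$ and $S_i$ the projective, injective and simple modules at a vertex $i$. An arrow $i\to j$ gives a morphism $P_i\to P_j$.

\subsection{Nakayama algebras}
Let $A$ be given by the cyclic quiver with vertex set $\Z/(2d+1)\Z$ and arrows $\alpha_i\colon i\to i+1$, with the relations
\[\alpha_i\alpha_{i-1}=0\quad\text{for all }i\in\Sigma:=\{1,\ldots,d-1\}\cup\{d+2,\ldots,2d\}.\]

\begin{Thm}\label{nakayama}
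The algebra $A$ has global dimension $d$, and $\per A$ is $\nu_d$-finite. The mutation $\V_1$ of $\U_d(A)$ at $P_0$ is a $d$-cluster tilting subcategory which is not of the form $\U_d(P)$ for any $d$-silting object $P$.
\end{Thm}

\begin{proof}
The minimal projective resolutions of the simple modules are
\begin{align*}
&0\to P_0\to P_1\to\cdots\to P_i\to S_i\to0&&(1\le i\le d),\\
&0\to P_d\to P_{d+1}\to S_{d+1}\to0,\\
&0\to P_{d+1}\to P_{d+2}\to\cdots\to P_i\to S_i\to0&&(d+2\le i\le2d+1).
\end{align*}
Thus $\gldim A=d$, and $A$ is a $d$-silting object whose adjacent t-structure is the standard one.

The maximal non-zero paths in the quiver join cyclically consecutive elements of $\Sigma$. Hence $P_i$ is injective for $i\in\Sigma$, and in particular $P_{d+2}\simeq I_{d-1}$ and $P_1\simeq I_{2d}$. The other three projective modules have the minimal injective resolutions
\begin{align*}
&0\to P_0\to P_1\to\cdots\to P_{d-1}\to I_{d-1}\to I_d\to0,\\
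&0\to P_{d+1}\to P_{d+2}\to\cdots\to P_{2d}\to I_{2d}\to I_0\to0,\\
&0\to P_d\to I_{d-1}\to I_{d+1}\to0
\end{align*}
of lengths $d$, $d$ and $1$. Since $G$ preserves the standard aisle, the functor $\theta:=H^0G$ on $\md A$ is right exact, and $H^0G^j\simeq\theta^j$ on $\md A$ for $j\ge0$. Applying $\nu^{-1}$ to the resolutions above, we find
\[\theta P_{d+1}\simeq S_0,\qquad\theta P_0\simeq S_d,\qquad\theta P_i=0\quad(i\ne0,d+1).\]
By right exactness, $\theta S_0$ is a quotient of $S_d$ and $\theta S_d=0$. Thus $H^0(G^3A)=0$, and $\per A$ is $\nu_d$-finite.

Let $X=P_0$, $Q=\bigoplus_{b\ne0}P_b$ and $\W=\U_d(Q)$. For $b\neq0$, the space $\Hom(P_0,G^jP_b)$ vanishes if $j<0$ by \eqref{V1}, and equals $\Hom_A(P_0,\theta^jP_b)$ if $j\ge0$. So it is one-dimensional for $(j,b)=(0,1)$ and $(1,d+1)$, and zero otherwise. There are no non-zero morphisms between $P_1$ and $GP_{d+1}$ in either direction. Therefore the exchange triangle is
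\[P_0\to P_1\oplus GP_{d+1}\to X_1\to P_0[1].\]
The morphism $GP_{d+1}\to X_1$ is non-zero, since $\Hom(GP_{d+1},P_0)=0$. Since $\alpha_1\alpha_0=0$, the morphism $(\alpha_1,0)\colon P_1\oplus GP_{d+1}\to P_2$ induces a non-zero morphism $X_1\to P_2$. Thus the $d$-cluster tilting subcategory $\V_1=\U_d(X_1\oplus Q)$ has the negative cycle
\[GP_{d+1}\rightsquigarrow X_1\rightsquigarrow P_2\rightsquigarrow P_3\rightsquigarrow\cdots\rightsquigarrow P_{d+1}=\nu_d(GP_{d+1}).\]
The assertion follows from Theorem \ref{image}(1).
\end{proof}

\subsection{Non-Frobenius Yoneda algebras}
We now apply Theorem \ref{frobenius}.

\begin{Ex}\label{two}
Let $A$ be given by arrows $a_1,a_2\colon1\to2$ and $b\colon2\to1$ with the relations $ba_1=ba_2=0$. It has dimension $7$, and we have exact sequences
\[0\to P_1^{\oplus2}\to P_2\to S_2\to0,\qquad0\to P_1^{\oplus2}\to P_2\to P_1\to S_1\to0.\]
Thus $\gldim A=2$. The radical of the local algebra $\Ext^*_A(S_1,S_1)$ is two-dimensional and has square zero, so this algebra is not Frobenius. Hence, for every $d\ge3$, infinitely many $d$-cluster tilting subcategories of $\per A$ do not come from $d$-silting objects.
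\end{Ex}

Recall that $(E_1,\ldots,E_n)$ is a \emph{full exceptional sequence} in $\T$ if it generates $\T$, $\Hom^*(E_a,E_a)=k$ for all $a$, and $\Hom^*(E_b,E_a)=0$ for $a<b$.

\begin{Cor}\label{exceptional}
Let $A$ be a finite dimensional algebra of finite global dimension over an algebraically closed field. Assume that a full exceptional sequence in $\per A$ has members $E$ and $F$ such that $\Hom^*(E,F)$ has dimension at least $3$ and is not concentrated in one degree. Then, for all $d\gg0$, infinitely many $d$-cluster tilting subcategories of $\per A$ lie outside the image of \eqref{map}.
\end{Cor}

\begin{proof}
Mutating the intermediate members through $F$, we may assume that $E$ and $F$ are adjacent. Put $M^i:=\Hom(E,F[i])$. Shift $F$ so that $M^{\le0}=0$ and $p:=\dim M^1>0$. Then shift the other members so that $\Hom(E_a,E_b[\le\!0])=0$ for all $a\ne b$. The result is a simple-minded collection. Its mutation at $F$ contains the universal extension
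\[F^{\oplus p}\to S\to E\to F^{\oplus p}[1].\]
By \cite[Theorem 6.1, Section 7]{KY}, a mutation of a simple-minded collection in $\per A$ is again one, and each simple-minded collection consists of the simple objects of $\cH_P$ for some silting object $P$. For $d\gg0$, the object $P$ is $d$-silting and (H) holds.

The triangle gives $\Hom^*(S,E)=k$ and $\Hom^*(S,F)\simeq M^{\ge2}$. Hence $\Hom^*(S,S)\simeq k\oplus(M^{\ge2})^{\oplus p}$. Each element of positive degree $i$ factors as $S\to E\to F^{\oplus p}[i]\to S[i]$, so the radical has square zero. Its dimension is $p\cdot\dim M^{\ge2}$, which is at least $2$ by assumption. Thus $\Hom^*(S,S)$ is not Frobenius, and Theorem \ref{frobenius} applies.
\end{proof}

\section{Examples from rational surfaces}

Let $k$ be algebraically closed, $\XX$ a smooth projective rational surface with canonical bundle $\omega$, and $\T=\D^b(\coh\XX)$. Since $\XX$ has a tilting bundle \cite{HP2}, we have $\T\simeq\per A$ for a finite dimensional algebra $A$ of finite global dimension. Moreover $G=-\otimes\omega^{-1}[d-2]$, so (H) holds for every $d\ge3$.

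\subsection{Surfaces with a smooth anticanonical curve}
We rule out negative cycles by restricting to an anticanonical curve. This method is classical for exceptional objects on del Pezzo surfaces, see \cite{KO} and also \cite{Pi}.

\begin{Thm}\label{surface}
Assume that $|{-K_\XX}|$ contains a smooth connected curve $C$. Then $\silt^d\T\to\dctilt\T$ is surjective for every $d\ge3$.
\end{Thm}

\begin{proof}
Let $\V\in\dctilt\T$, and write $V|_C$ for the derived restriction. For $V,V'\in\V$, the sequence $0\to\omega\to\cO_\XX\to\cO_C\to0$ yields exact sequences
\begin{multline}\label{restrict}
\Hom(V,G^{-1}V'[i+d-2])\to\Hom(V,V'[i])\\
\to\Hom_{\D^b(\coh C)}(V|_C,V'|_C[i])\to\Hom(V,G^{-1}V'[i+d-1]).
\end{multline}
For $i=0$, both end terms vanish since $d\ge3$. So restriction to $C$ is fully faithful on $\V$. If $V\in\V$ is indecomposable, it follows that $V|_C\simeq F_V[a(V)]$ for an indecomposable sheaf $F_V$ on the elliptic curve $C$ and an integer $a(V)$. We have $a(GV)=a(V)+d-2$.

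We claim that, for indecomposable $V,V'\in\V$,
\begin{equation}\label{degree}
\Hom(V,V'[i])=0\quad\text{if }i\le d-1\text{ and }a(V')+i<a(V).
\end{equation}
We use descending induction on $i$. For $0<i<d$, this is the rigidity of $\V$. Let $i\le0$. The third term of \eqref{restrict} is a negative extension group of sheaves, so it vanishes. The first term vanishes by induction, since $i<i+d-2\le d-1$ and $a(G^{-1}V')+(i+d-2)=a(V')+i$. This proves \eqref{degree}.

By \eqref{degree}, the function $a$ does not decrease along paths. Since $a(\nu_dV)<a(V)$, there are no negative cycles. In view of Theorem \ref{image}(1), it remains to show that $\V$ has only finitely many $\nu_d$-orbits of indecomposable objects.

Each orbit has a unique representative with $0\le a(V)<d-2$. For two such representatives, \eqref{serre} and \eqref{degree} give $\Hom(V,V'[>\!0])=0$. Using \eqref{degree} again, we see that the Euler form satisfies
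\[\chi(V,V')=\begin{cases}0&\text{if }a(V')<a(V),\\ \dim\Hom_C(F_V,F_{V'})&\text{if }a(V')=a(V).\end{cases}\]
By Atiyah's classification \cite{At}, an indecomposable sheaf on $C$ is semistable, and is determined by its unique stable factor and the multiplicity $\ell$ of this factor. There are no non-zero morphisms to a semistable sheaf of smaller slope. For two indecomposable sheaves of the same slope, the morphism space has dimension $\min(\ell,\ell')$ if the stable factors agree, and is zero otherwise. Therefore the Gram matrix of $\chi$ on any finite set of representatives is block triangular, with diagonal blocks $(\min(\ell_i,\ell_j))_{i,j}$ for pairwise distinct positive integers $\ell_i$. These blocks are non-singular. Hence the number of representatives is at most the rank of $K_0(\T)$.
\end{proof}

\subsection{Toric surfaces}
For toric surfaces, Theorem \ref{surface} and Corollary \ref{exceptional} together cover all cases.

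\begin{Cor}\label{toric}
Let $k$ have characteristic zero, and let $\XX$ be a smooth projective toric surface. The following are equivalent.
\begin{enumerate}
\item[(a)] The map $\silt^d\T\to\dctilt\T$ is surjective for all $d\ge3$.
\item[(b)] It is surjective for infinitely many $d\ge3$.
\item[(c)] $-K_\XX$ is nef.
\end{enumerate}
In particular, these conditions hold for the Hirzebruch surface $\mathbb{F}_m$ if and only if $m\le2$.
\end{Cor}

\begin{proof}
(a)$\Rightarrow$(b) is clear.

(c)$\Rightarrow$(a) A nef divisor on a projective toric variety is base point free. By Bertini's theorem, $|{-K_\XX}|$ has a smooth member, which is connected since $H^1(\XX,\omega)=0$. Now apply Theorem \ref{surface}.

(b)$\Rightarrow$(c) Let $D_1,\ldots,D_n$ be the torus invariant curves in cyclic order, so that $-K_\XX\cdot D_i=D_i^2+2$. If $-K_\XX$ is not nef, we may assume $D_1^2=-m$ with $m\ge3$. The sequence
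\[\cO_\XX,\ \cO_\XX(D_1),\ \cO_\XX(D_1+D_2),\ \ldots,\ \cO_\XX(D_1+\cdots+D_{n-1})\]
is a full exceptional sequence, see \cite{HP1}. The exact sequence $0\to\cO_\XX\to\cO_\XX(D_1)\to\cO_{\mathbb{P}^1}(-m)\to0$ shows that $\Hom^*(\cO_\XX,\cO_\XX(D_1))$ has dimension $1$ in degree $0$ and dimension $m-1$ in degree $1$. By Corollary \ref{exceptional}, the map is not surjective for any $d\gg0$.
\end{proof}

\end{document}
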